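\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rest}{\restriction}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{question}{Question}

\title{Duals of Asplund spaces need not be Plichko}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct, in ZFC, an Asplund space of density $\aleph_2$ whose dual has no countably norming Markushevich basis, i.e.\ is not a Plichko space. In fact, this dual has no coarse embedding, and its unit ball has no uniform embedding, into any Plichko space. The proof rests on a concentration theorem for maps from the interlacing graphs over $\omega_2$ into Plichko spaces. The same method gives an Asplund space of density $\aleph_1$ whose dual does not embed coarsely into any space with a norming Markushevich basis. In the positive direction, we prove that the dual of an Asplund space $X$ is $1$-Plichko whenever $X$ itself is Plichko.
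\end{abstract}

\section{Introduction}

A Banach space is {\em Asplund} if all its separable subspaces have separable duals. A Banach space $Y$ is {\em Plichko} if there are a linearly dense set $A\subseteq Y$ and a norming set of functionals, each of which vanishes at all but countably many points of $A$. If the set of functionals can be taken $1$-norming, $Y$ is {\em $1$-Plichko}. Being Plichko is equivalent to having a countably norming Markushevich basis, and also to having a commutative projectional skeleton. This class contains all weakly compactly generated spaces and all spaces $C(K)$ with $K$ Valdivia compact. See \cite{Kal00, Kub09, HR} for these facts and for further background.

Fabian and Godefroy \cite{FG} proved that the dual of an Asplund space $X$ has a projectional resolution of the identity. Consequently $X^*$ is $1$-Plichko when $\dens X\le\aleph_1$. The same is true when $X$ is a weakly compactly generated Asplund space, and when $X=C(K)$ with $K$ scattered. For an arbitrary Asplund space, $X^*$ has a $1$-projectional skeleton \cite{Kub09}, and Asplund spaces can be characterized in such terms \cite{Cuth}. It is therefore natural to ask:
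\begin{quote}
{\em Is the dual of every Asplund space a Plichko space?}
\end{quote}
This problem goes back to Kalenda's study \cite{Kal01} of biduals of Asplund spaces, see also \cite{Kal20}, and to our knowledge it has remained open. The closest result is isometric: by \cite{Kal01}, the space $C[0,\omega_2]$ has an equivalent norm whose dual is not $1$-Plichko. That dual is still isomorphic to $\ell_1(\omega_2)$, so it is Plichko. The basic example of a non-Plichko space with a projectional skeleton is $C[0,\omega_2]$ itself \cite{Kal02}, and this space is not the dual of an Asplund space, because it contains $c_0$.

We show that the answer is negative, even if nonlinear embeddings are allowed.

\begin{mainthm}\label{A}
There is an Asplund space $X$ of density $\aleph_2$ such that $X^*$ is not isomorphic to a subspace of a Plichko space. Moreover, $X^*$ does not embed coarsely, and its unit ball does not embed uniformly, into any Plichko space.
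\end{mainthm}

By \cite{FG}, the density $\aleph_2$ is the least possible. We give two examples. One is a subspace of $C(K)$ for a scattered compact $K$. The other is a predual of a long James space. Analogous results hold at every successor cardinal. At $\aleph_1$ they concern norming Markushevich bases.

Our second result says that a counterexample cannot be Plichko. It extends the weakly compactly generated case mentioned above. Note that an Asplund Plichko space need not be weakly compactly generated, even if it has a norming Markushevich basis \cite{HRST}.

\begin{mainthm}\label{B}
If a Banach space $X$ is both Asplund and Plichko, then $X^*$ is $1$-Plichko.
\end{mainthm}

Our results parallel a contrast exploited by Kubi\'s in \cite{Kub06}. On the one hand, a well ordered compact line of any length is built from smaller ones by a continuous sequence of retractions $\alpha\mapsto\min\{\alpha,\beta\}$. On the other hand, a Valdivia compact line contains no strictly monotone sequence of length $\omega_2$ (see the proof of \cite[Proposition 5.5]{Kub06}), because $\aleph_1$ many requirements can be met before such a sequence ends, which is more than a countable support can accommodate. The same retractions appear in the proof of Lemma \ref{james}, and the second half of this contrast resembles our metric obstruction, Theorem \ref{conc}. The proof of Theorem \ref{B} is an induction along a continuous chain of elementary substructures, compare \cite[Theorem 4.1]{Kub06}.

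The use of interlacing graphs as an obstruction to coarse and uniform embeddings, and their application to the James space, are due to Kalton \cite{Kalton07}. In \cite{Kalton11} he proved a concentration theorem on closed unbounded subsets of $\omega_1$ for maps into $\ell_\infty$, and Theorem \ref{conc} has the same form. Two earlier results at the level of $\omega_1$ are also close in spirit: $C[0,\omega_1]$ embeds neither uniformly into $c_0(\Gamma)$ \cite{PHK}, nor linearly into a space with a norming Markushevich basis \cite{RS}.

\section{Preliminaries}

All Banach spaces are real and $B_E$ is the closed unit ball of $E$. A {\em club} is a closed unbounded subset of a regular uncountable cardinal.

Given a map $\Phi$ between subsets of Banach spaces, put
\begin{align*}
\omega_\Phi(\delta)&=\sup\{\|\Phi x-\Phi y\|\colon \|x-y\|\le\delta\},\\
\rho_\Phi(\delta)&=\inf\{\|\Phi x-\Phi y\|\colon \|x-y\|\ge\delta\}.
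\end{align*}
The map $\Phi$ is a {\em coarse embedding} if $\omega_\Phi$ is finite and $\rho_\Phi(\delta)\to\infty$ as $\delta\to\infty$. It is a {\em uniform embedding} if $\omega_\Phi(\delta)\to0$ as $\delta\to0$ and $\rho_\Phi(\delta)>0$ for all $\delta>0$. An isomorphic embedding is both coarse and uniform.

\subsection{Supports}

For $A\subseteq Y$ and $\varphi\in Y^*$ let $\supp_A\varphi=\{a\in A\colon\varphi(a)\ne0\}$. Let $\lambda$ be an infinite cardinal and let $r\ge1$. By a {\em $\lambda$-system with constant $r$} in $Y$ we mean a pair $\langle A,D\rangle$ such that
\begin{enumerate}
\item[(1)] $A$ is a linearly dense subset of $Y$;
\item[(2)] $D\subseteq B_{Y^*}$ and $\|y\|\le r\sup_{\varphi\in D}|\varphi(y)|$ for every $y\in Y$;
\item[(3)] $|\supp_A\varphi|<\lambda$ for every $\varphi\in D$.
\end{enumerate}
A space is {\em $r$-Plichko} if it has an $\aleph_1$-system with constant $r$. Thus a space is Plichko if and only if it is $r$-Plichko for some $r$. A norming Markushevich basis gives an $\aleph_0$-system: let $A$ be the set of its vectors and let $D$ be the unit ball of the linear span of its functionals.

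\subsection{Elementary substructures and projections}

This subsection is needed only for Theorem \ref{B}. We write $M\preceq H(\chi)$ if $M$ is an elementary substructure of $\langle H(\chi),\in\rangle$, where $\chi$ is a sufficiently large regular cardinal. For a Banach space $X\in M$, the norm closure $X_M=\cl(X\cap M)$ is a linear subspace of $X$. The first lemma is standard, see \cite{Kub09}.

\begin{lemma}\label{proj}
Let $\langle A,D\rangle$ be a $\lambda$-system with constant $r$ in $X$ and let $X,A,D\in M\preceq H(\chi)$. Assume that $\supp_A\varphi\subseteq M$ for every $\varphi\in D\cap M$. Then there is a projection $P_M$ of $X$ onto $X_M$ such that $\|P_M\|\le r$, $P_Ma=a$ for $a\in A\cap M$, and $P_Ma=0$ for $a\in A\setminus M$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be rational linear combinations of elements of $A\cap M$ and of $A\setminus M$, respectively. Then $x\in M$, and every $\varphi\in D\cap M$ vanishes at $y$. By elementarity,
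$$\|x\|\le r\sup_{\varphi\in D\cap M}|\varphi(x)|=r\sup_{\varphi\in D\cap M}|\varphi(x+y)|\le r\|x+y\|.$$
By continuity the same holds for real coefficients. So $x+y\mapsto x$ is well defined and extends to a projection of norm $\le r$. Its range is the closed linear span of $A\cap M$, which equals $X_M$ by elementarity.
\end{proof}

The assumption on supports holds automatically if $\lambda=\aleph_1$. It also holds if $\lambda=\aleph_2$ and $\omega_1\subseteq M$.

We shall use the theorem of Fabian and Godefroy in the following form.

\begin{theorem}[\cite{FG}; for this formulation see \cite{Kub09}]\label{FG}
Let $X$ be an Asplund space and let $M\preceq H(\chi)$ be countable, with $X\in M$. Then $X^*=\cl(X^*\cap M)\oplus (X_M)^\perp$.
\end{theorem}

\begin{lemma}\label{dense}
Let $X$ be an Asplund space and let $X\in M\preceq H(\chi)$, where $M$ has arbitrary cardinality. For every $f\in X^*$ and $\eps>0$ there is $g\in X^*\cap M$ with $\|(f-g)\rest X_M\|\le\eps$.
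\end{lemma}

\begin{proof}
Otherwise, for each $g\in X^*\cap M$ choose $x_g\in B_X\cap M$ with $|(f-g)(x_g)|>\eps$. Take a countable $N\preceq M$ which contains $X$ and is closed under $g\mapsto x_g$. Then $\|(f-g)\rest X_N\|>\eps$ for all $g\in X^*\cap N$. This contradicts Theorem \ref{FG} applied to $N$.
\end{proof}

\section{Interlacing families}

Let $\kappa$ be a cardinal and let $k\ge1$. We list the elements of a set $s\in[\kappa]^k$ in increasing order, $s_1<\dots<s_k$. We say that $s$ {\em interlaces} $t$ if
$$s_1<t_1<s_2<t_2<\dots<s_k<t_k,$$
and we write $s<t$ if $s_k<t_1$. Denote by $\mathbb Q^{(A)}$ the set of all finitely supported functions $u\colon A\to\mathbb Q$.

\begin{lemma}\label{tree}
Let $\kappa$ be a regular uncountable cardinal and let $u_s\in\mathbb Q^{(A)}$ be given for every $s\in[\kappa]^k$. Then one can assign to each $p\in[\kappa]^{<k}$ a function $u_p\in\mathbb Q^{(A)}$ and an unbounded set $E_p\subseteq\kappa$, lying above all elements of $p$, so that for each $p$ the functions
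$$u_{p\cup\{\alpha\}}-u_p\qquad(\alpha\in E_p)$$
have pairwise disjoint supports.
\end{lemma}

\begin{proof}
We use downward induction on $|p|$. Assume that $u_{p\cup\{\alpha\}}$ is defined for all $\alpha$ above $p$. By the $\Delta$-system lemma, there are a finite set $R\subseteq A$ and an unbounded set $E_p$ of such ordinals $\alpha$ for which the supports of any two of the functions $u_{p\cup\{\alpha\}}$ intersect exactly in $R$. Since $\mathbb Q^R$ is countable, we may shrink $E_p$ so that these functions have the same restriction to $R$. Let $u_p$ be this restriction, extended by zero.
\end{proof}

\begin{theorem}\label{conc}
Assume that $Y$ has a $\lambda$-system with constant $r$, and let $\kappa=\lambda^+$. Let $c\ge0$ and let $f\colon[\kappa]^k\to Y$ be a map such that $\|f(s)-f(t)\|\le c$ whenever $s$ interlaces $t$. Then there is a club $C\subseteq\kappa$ such that
$$\diam\{f(s)\colon s\in[C]^k\}\le 2rc.$$
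\end{theorem}

The point is that the bound does not depend on $k$.

\begin{proof}
An intersection of countably many clubs in $\kappa$ is a club. Hence it is enough to find, for a given $\eps>0$, a vector $y\in Y$ and a club $C$ such that
\begin{equation}
\|f(s)-y\|\le r(c+\eps)\qquad\text{for all }s\in[C]^k.
\tag{1}\end{equation}

Let $\langle A,D\rangle$ be the given system. For $u\in\mathbb Q^{(A)}$ put $\widehat u=\sum_{a\in A}u(a)a$. For each $s\in[\kappa]^k$ choose $u_s\in\mathbb Q^{(A)}$ with $\|f(s)-\widehat u_s\|\le\eps$. Let $u_p$ and $E_p$ be given by Lemma \ref{tree}, and set $y=\widehat u_\emptyset$.

Fix $\beta<\kappa$. The ordinal $\beta$ has at most $\lambda$ finite subsets, each $E_p$ has cardinality $\kappa$, and $\kappa=\lambda^+$ is regular. Therefore there is $h(\beta)<\kappa$ such that
\begin{equation}
|E_p\cap(\beta,h(\beta))|=\lambda\qquad\text{for all }p\in[\beta]^{<k}.
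\tag{2}\end{equation}
Let $C$ be the club consisting of all $\gamma<\kappa$ such that $h(\beta)<\gamma$ for every $\beta<\gamma$.

Fix $s\in[C]^k$ and $\varphi\in D$. Put $s_{k+1}=\kappa$, so that $h(s_j)<s_{j+1}$ for all $j\le k$. We choose $t_j\in(s_j,s_{j+1})$ for $j=1,\dots,k$ by recursion. Suppose $p=\{t_1,\dots,t_{j-1}\}$ has been chosen. Then $p\in[s_j]^{<k}$, so by (2) the interval $(s_j,s_{j+1})$ contains at least $\lambda$ elements $\alpha$ of $E_p$. The supports of the corresponding functions $u_{p\cup\{\alpha\}}-u_p$ are pairwise disjoint, while $|\supp_A\varphi|<\lambda$. Hence one of these supports misses $\supp_A\varphi$. Let $t_j$ be such an $\alpha$. Then
$$\varphi(\widehat u_{p\cup\{t_j\}})=\varphi(\widehat u_p).$$

After $k$ steps we obtain $t\in[\kappa]^k$ such that $s$ interlaces $t$ and $\varphi(\widehat u_t)=\varphi(\widehat u_\emptyset)=\varphi(y)$. Since $\|\varphi\|\le1$, it follows that
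$$|\varphi(f(s)-y)|=|\varphi(f(s)-\widehat u_t)|\le\|f(s)-f(t)\|+\|f(t)-\widehat u_t\|\le c+\eps.$$
Taking the supremum over $\varphi\in D$ gives (1).
\end{proof}

Call a Banach space $E$ {\em $\kappa$-interlaced} if for every $\eps>0$ there are $k\ge1$ and a map $g\colon[\kappa]^k\to B_E$ such that
\begin{enumerate}
\item[(a)] $\|g(s)-g(t)\|\le\eps$ whenever $s$ interlaces $t$;
\item[(b)] $\|g(s)-g(t)\|\ge1$ whenever $s<t$.
\end{enumerate}

\begin{proposition}\label{noemb}
Assume that $E$ is $\lambda^+$-interlaced and that $Y$ has a $\lambda$-system. Then $E$ does not embed coarsely into $Y$, and $B_E$ does not embed uniformly into $Y$.
\end{proposition}

\begin{proof}
Let $r$ be the constant of the system. Fix $\eps>0$ and take $k,g$ as in the definition. Note that for every club $C\subseteq\lambda^+$ there are $s<t$ in $[C]^k$.

Suppose $\Phi\colon E\to Y$ is a coarse embedding. Apply Theorem \ref{conc} to $f(s)=\Phi(g(s)/\eps)$, with $c=\omega_\Phi(1)$. By (b) we get $\rho_\Phi(1/\eps)\le2r\,\omega_\Phi(1)$. This is impossible for small $\eps$.

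Suppose $\Phi\colon B_E\to Y$ is a uniform embedding, and let $\eps$ be so small that $\omega_\Phi(\eps)<\infty$. Apply Theorem \ref{conc} to $f=\Phi\circ g$, with $c=\omega_\Phi(\eps)$. We get $0<\rho_\Phi(1)\le2r\,\omega_\Phi(\eps)$, which again fails for small $\eps$.
\end{proof}

\section{Main results}

In the first two subsections, $\lambda$ is an arbitrary infinite cardinal and $\kappa=\lambda^+$.

\subsection{Subspaces of $C(K)$ with $K$ scattered}

Recall that $C(K)$ is Asplund whenever the compact space $K$ is scattered, see \cite{DGZ}. The example below may be compared with \cite{BLPP}, where the interlacing graphs over $\omega$ are embedded into a separable dual space.

\begin{theorem}\label{ex1}
There are a scattered compact space $K$ and a closed subspace $X\subseteq C(K)$ of density $\kappa$ such that $X^*$ is $\kappa$-interlaced. In particular, $X$ is Asplund, while $X^*$ does not embed coarsely, and $B_{X^*}$ does not embed uniformly, into any Banach space with a $\lambda$-system.
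\end{theorem}

\begin{proof}
For $k\ge1$ let
$$L_k=\{\langle\alpha_1,\dots,\alpha_{2k}\rangle\in[0,\kappa]^{2k}\colon\alpha_1\le\dots\le\alpha_{2k}\}.$$
This is a closed subset of a finite product of scattered compacta, so it is scattered and compact. Let $X_k$ be the space $C[0,\kappa]$ with the norm
$$|x|_k=\max\Bigl\{\|x\|_\infty,\ \sup_{\alpha\in L_k}\Bigl|\sum_{i=1}^{2k}(-1)^ix(\alpha_i)\Bigr|\Bigr\}.$$
We have $\|x\|_\infty\le|x|_k\le2k\|x\|_\infty$. By its definition, $X_k$ is isometric to a subspace of $C(K_k)$, where $K_k$ is the disjoint topological sum of $[0,\kappa]$ and $L_k$.

Let $X$ be the $c_0$-sum of the spaces $X_k$. It has density $\kappa$. Let $K$ be the one-point compactification of the disjoint sum of all $K_k$. Then $K$ is scattered and $X$ is isometric to a subspace of $C(K)$, so $X$ is Asplund. Its dual is the $\ell_1$-sum of the spaces $X_k^*$, so it contains each $X_k^*$ isometrically.

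Let $\delta_\alpha$ denote evaluation at $\alpha$ and define $f_k\colon[\kappa]^k\to X_k^*$ by
$$f_k(s)=\delta_{s_1}+\dots+\delta_{s_k}.$$
Each $\delta_\alpha$ has norm $\le1$, so $\|f_k(s)\|\le k$. If $s$ interlaces $t$, then $\langle s_1,t_1,\dots,s_k,t_k\rangle\in L_k$, and therefore
\begin{equation}
\|f_k(s)-f_k(t)\|\le1.
\tag{3}\end{equation}
Now assume $s<t$, and let $x$ be the characteristic function of the clopen set $[0,s_k]$. Along an element of $L_k$, the values of $x$ form a block of ones followed by a block of zeros. Hence $|x|_k=1$. Since $f_k(s)(x)=k$ and $f_k(t)(x)=0$, we get
\begin{equation}
\|f_k(s)-f_k(t)\|\ge k.
\tag{4}\end{equation}
Thus $g=f_k/k$ satisfies (a) and (b) with $\eps=1/k$, so $X^*$ is $\kappa$-interlaced. The last assertion follows from Proposition \ref{noemb}.
\end{proof}

Theorem \ref{A} is the case $\lambda=\aleph_1$ of this result. In the example, $X^*$ is a quotient of the $1$-Plichko space $C(K)^*=\ell_1(K)$. So, within the class of Asplund spaces, having a Plichko dual is not inherited by subspaces.

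The proof also gives a quantitative form of the renorming result of \cite{Kal01}.

\begin{corollary}
For every $r\ge1$ there is an equivalent norm on $C[0,\omega_2]$ whose dual space is not isometric to a subspace of an $r$-Plichko space.
\end{corollary}

\begin{proof}
Let $\kappa=\omega_2$. If $X_k^*$ embeds isometrically into an $r$-Plichko space, then $k\le2r$ by (3), (4) and Theorem \ref{conc}. So the norm $|\cdot|_k$ works for any $k>2r$.
\end{proof}

\begin{corollary}
Let $X$ be as in Theorem \ref{A}. No weak$^*$ compact norming subset of $X^{**}$ is a continuous image of a Valdivia compact. In particular, this applies to the bidual unit ball of every equivalent norm on $X$.
\end{corollary}

\begin{proof}
Suppose such a set $H$ is a continuous image of a Valdivia compact $V$. Then $X^*$ embeds isomorphically into $C(H)$, and hence into $C(V)$. The latter space is $1$-Plichko \cite{Kal00}, which contradicts Theorem \ref{A}.
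\end{proof}

\begin{corollary}
There is an Asplund space of density $\aleph_1$ whose dual does not embed coarsely into any Banach space with a norming Markushevich basis.
\end{corollary}

\begin{proof}
Apply Theorem \ref{ex1} with $\lambda=\aleph_0$.
\end{proof}

\subsection{Long James spaces}

Our second example is a version of Edgar's long James space \cite{Edgar}. Given a nonempty well ordered set $W$, let $V(W)$ be the Banach space of all functions $x\colon W\to\mathbb R$ such that
$$\|x\|^2=\sup\Bigl\{x(\alpha_0)^2+\sum_{i=1}^n\bigl(x(\alpha_i)-x(\alpha_{i-1})\bigr)^2\colon n\ge0,\ \alpha_0<\dots<\alpha_n\Bigr\}$$
is finite. Composition with a non-decreasing map does not increase this norm. Let $e_\alpha\in V(\kappa)^*$ be evaluation at $\alpha$, and let $J_\kappa$ be the closed linear span of $\{e_\alpha\colon\alpha<\kappa\}$. The next statement is essentially contained in \cite{Edgar}. We include a proof, since our definition differs slightly from his.

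\begin{lemma}\label{james}
The space $J_\kappa$ is Asplund and $J_\kappa^*$ is isometric to $V(\kappa)$.
\end{lemma}

\begin{proof}
Every $x\in V(\kappa)$ defines a functional on $J_\kappa$ of norm $\le\|x\|$. Conversely, let $g\in J_\kappa^*$ and put $x(\alpha)=g(e_\alpha)$. If $\alpha_0<\dots<\alpha_n$ and $\sum c_i^2\le1$, then $c_0e_{\alpha_0}+\sum_{i=1}^n c_i(e_{\alpha_i}-e_{\alpha_{i-1}})$ has norm $\le1$. Hence $\|x\|\le\|g\|$, and $x$ defines $g$. Thus $J_\kappa^*=V(\kappa)$.

We show by induction that $V(\eta)$ is separable for $0<\eta<\omega_1$. The space $V(1)$ is one-dimensional, and a successor step adds one dimension. Let $\eta$ be a limit ordinal. For $\beta<\eta$ define a projection $R_\beta$ on $V(\eta)$ by $R_\beta x(\alpha)=x(\min\{\alpha,\beta\})$. Its range is isometric to $V(\beta+1)$, so it is separable. Fix $x\in V(\eta)$ and put
$$v(\beta)=\sup\Bigl\{\sum_{i=1}^n\bigl(x(\alpha_i)-x(\alpha_{i-1})\bigr)^2\colon\beta\le\alpha_0<\dots<\alpha_n<\eta\Bigr\}.$$
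Then $\inf_\beta v(\beta)=0$, for otherwise we could concatenate finite sequences to get $\|x\|=\infty$. Further, $(x-R_\beta x)(\alpha)=x(\max\{\alpha,\beta\})-x(\beta)$, which gives $\|x-R_\beta x\|^2\le v(\beta)$. So the ranges of the countably many projections $R_\beta$ have a dense union, and $V(\eta)$ is separable.

Every separable subspace of $J_\kappa$ lies in the closed linear span $F$ of $\{e_\alpha\colon\alpha\in W\}$, where $W\subseteq\kappa$ is countable and has a largest element. Retract $\kappa$ onto $W$ by setting $q(\alpha)=\min(W\setminus\alpha)$ for $\alpha\le\max W$ and $q(\alpha)=\max W$ otherwise. The map $q$ is non-decreasing, so $x\mapsto(x\circ q)\rest F$ is a bounded operator from $V(W)$ into $F^*$. It is onto. Indeed, a functional on $F$ extends to some $z\in V(\kappa)$, and it is then the image of $z\rest W$. Hence $F^*$ is separable.
\end{proof}

\begin{theorem}
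Both $J_\kappa$ and $J_\kappa^*$ are $\kappa$-interlaced. Consequently, none of the spaces $J_\kappa$, $J_\kappa^*$, $J_\kappa^{**},\dots$ embeds coarsely, and none of their unit balls embeds uniformly, into a Banach space with a $\lambda$-system.
\end{theorem}

\begin{proof}
Let $h_\alpha\in V(\kappa)$ be the characteristic function of $[\alpha,\kappa)$. Then $\|h_\alpha\|=\|e_\alpha\|=1$. For $s\in[\kappa]^k$ put
$$g(s)=\frac1k\sum_{i=1}^k h_{s_i}\in B_{J_\kappa^*},\qquad g'(s)=\frac1k\sum_{i=1}^k e_{s_i}\in B_{J_\kappa}.$$
Assume that $s$ interlaces $t$. Then $k(g(s)-g(t))$ is the characteristic function of a union of $k$ intervals, so $\|g(s)-g(t)\|\le\sqrt{2k}/k$. By the Cauchy--Schwarz inequality, $\|g'(s)-g'(t)\|\le\sqrt k/k$. Now assume that $s<t$. Then $g(s)-g(t)$ takes the value $1$ at $s_k$, and $g'(t)-g'(s)$ takes the value $1$ at $h_{t_1}$. So both differences have norm $\ge1$. This proves the first statement.

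Each iterated dual contains $J_\kappa$ or $J_\kappa^*$ isometrically, so Proposition \ref{noemb} gives the second one.
\end{proof}

\subsection{Asplund spaces which are Plichko}

We now prove Theorem \ref{B}. The first step bounds the supports of {\em all} functionals. It uses a familiar way of splitting stationary subsets of $\omega_2$, compare \cite{BT}.

\begin{lemma}\label{small}
Let $\langle A,D\rangle$ be an $\aleph_1$-system in an Asplund space $X$. Then $|\supp_Af|\le\aleph_1$ for every $f\in X^*$.
\end{lemma}

\begin{proof}
Suppose not. Then there are $f\in X^*$, $\eps>0$ and distinct nonzero vectors $a_\xi\in A$, $\xi<\omega_2$, such that $|f(a_\xi)|\ge\eps\|a_\xi\|$.

Let $T_\emptyset$ be the set of all $\delta<\omega_2$ of cofinality $\omega$. For $\delta\in T_\emptyset$ choose a countable $M_\delta\preceq H(\chi)$ containing $X,A,D$ so that the countable set $S_\delta=\{\xi\colon a_\xi\in M_\delta\}$ contains a cofinal subset of $\delta$. Put $g_\delta=f\circ P_{M_\delta}$, where $P_{M_\delta}$ is given by Lemma \ref{proj}. The functionals $g_\delta$ are uniformly bounded. Moreover, $g_\delta(a_\xi)=f(a_\xi)$ for $\xi\in S_\delta$, and $g_\delta(a_\xi)=0$ for $\xi\notin S_\delta$.

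We claim that for every stationary $T\subseteq T_\emptyset$ there is $\xi<\omega_2$ such that both sets
$$T^{\xi,0}=\{\delta\in T\colon\xi\notin S_\delta\},\qquad T^{\xi,1}=\{\delta\in T\colon\xi\in S_\delta\}$$
are stationary. Let $I$ be the set of all $\xi$ for which $T^{\xi,0}$ is nonstationary. A union of $\aleph_1$ nonstationary subsets of $\omega_2$ is nonstationary. So, if $I$ were uncountable, then $S_\delta$ would be uncountable for some $\delta\in T$. Thus $I$ is countable, and it has an upper bound $\gamma<\omega_2$. For each $\delta\in T$ above $\gamma$ choose an element of $S_\delta\cap(\gamma,\delta)$. By Fodor's lemma, the same element $\xi$ is chosen for stationarily many $\delta$. Then $T^{\xi,1}$ is stationary, and so is $T^{\xi,0}$, because $\xi\notin I$. This proves the claim.

Using the claim, choose stationary sets $T_\sigma$ and ordinals $\xi_\sigma$, for $\sigma\in2^{<\omega}$, so that $T_{\sigma^\frown i}=(T_\sigma)^{\xi_\sigma,i}$ for $i=0,1$. Given $b\in2^\omega$, pick $\delta_n\in T_{b\rest n}$ and let $g^b$ be a weak$^*$ cluster point of the sequence $\langle g_{\delta_n}\colon n\in\omega\rangle$. Then
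$$g^b(a_{\xi_{b\rest n}})=b(n)\,f(a_{\xi_{b\rest n}})\qquad\text{for all }n.$$
Let $F$ be the closed linear span of $\{a_{\xi_\sigma}\colon\sigma\in2^{<\omega}\}$. Evaluating at the node where two branches $b\ne b'$ split, we see that $\|(g^b-g^{b'})\rest F\|\ge\eps$. So $F$ is separable and $F^*$ is not, a contradiction.
\end{proof}

\begin{proposition}\label{induction}
Let $X$ be an Asplund space with a linearly dense set $A$ such that $|\supp_Af|\le\aleph_1$ for every $f\in X^*$. Then there is a linearly dense set $B\subseteq X^*$ such that $\{b\in B\colon b(x)\ne0\}$ is countable for every $x\in X$.
\end{proposition}

\begin{proof}
We use induction on $\mu=\dens X$. The case $\mu\le\aleph_1$ is known, and we recall the argument. Take a continuous chain $\{N_\alpha\}_{\alpha<\omega_1}$ of countable elementary substructures of $H(\chi)$ such that $X\in N_0$ and $X=\bigcup_\alpha X_{N_\alpha}$. Put $Z_\alpha=\cl(X^*\cap N_\alpha)$. By Lemma \ref{dense}, applied to $\bigcup_\alpha N_\alpha$, the union of these spaces is dense in $X^*$. By Theorem \ref{FG},
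$$Z_{\alpha+1}=Z_\alpha\oplus\bigl(Z_{\alpha+1}\cap(X_{N_\alpha})^\perp\bigr).$$
Let $B_\alpha$ be a countable dense subset of the second summand. Then $B=(X^*\cap N_0)\cup\bigcup_\alpha B_\alpha$ is linearly dense in $X^*$. If $x\in X_{N_\beta}$, then all elements of $B_\alpha$ with $\alpha\ge\beta$ vanish at $x$. So $B$ is as required.

Now let $\mu\ge\aleph_2$. Passing to a subset, we may assume that $|A|=\mu$. Note that $\langle A,B_{X^*}\rangle$ is an $\aleph_2$-system with constant $1$. Take a continuous chain $\{M_\alpha\}_{0<\alpha<\mu}$ of elementary substructures of $H(\chi)$, each of cardinality $<\mu$, such that $\omega_1\cup\{X,A\}\subseteq M_1$ and $A\subseteq\bigcup_\alpha M_\alpha$. Let $A_\alpha=A\cap M_\alpha$, and let $P_\alpha=P_{M_\alpha}$ be given by Lemma \ref{proj}, so that $\|P_\alpha\|\le1$. Put also $A_0=\emptyset$ and $P_0=0$. Define
$$Z_\alpha=P_\alpha^*X^*=\{f\in X^*\colon\supp_Af\subseteq A_\alpha\}.$$

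We check that $Z_\alpha=\cl(X^*\cap M_\alpha)$ for $\alpha>0$. If $g\in X^*\cap M_\alpha$, then $\supp_Ag$ belongs to $M_\alpha$ and has cardinality $\le\aleph_1$. Hence it is contained in $M_\alpha$, i.e.\ $g\in Z_\alpha$. If in addition $f\in Z_\alpha$, then
$$\|f-g\|=\|(f-g)\circ P_\alpha\|\le\|(f-g)\rest X_{M_\alpha}\|.$$
By Lemma \ref{dense}, the right-hand side can be made arbitrarily small. This proves the equality.

It follows that $Z_\delta=\cl\bigcup_{\alpha<\delta}Z_\alpha$ for every limit ordinal $\delta<\mu$. Applying Lemma \ref{dense} to $\bigcup_\alpha M_\alpha$, we also get $X^*=\cl\bigcup_{\alpha<\mu}Z_\alpha$.

Let $Q_\alpha=P_{\alpha+1}-P_\alpha$. This is a projection onto the closed linear span $Y_\alpha$ of $A_{\alpha+1}\setminus A_\alpha$. The space $Y_\alpha$ is Asplund and has density $<\mu$. By the Hahn--Banach theorem, every functional on $Y_\alpha$ has a support of cardinality $\le\aleph_1$ in $A_{\alpha+1}\setminus A_\alpha$. Let $B_\alpha\subseteq Y_\alpha^*$ be given by the induction hypothesis and put
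$$B=\{b\circ Q_\alpha\colon\alpha<\mu,\ b\in B_\alpha\}.$$
We have $Z_{\alpha+1}=Z_\alpha+\{g\circ Q_\alpha\colon g\in Y_\alpha^*\}$. By induction on $\alpha$, the closed linear span of $B$ contains every $Z_\alpha$, so it equals $X^*$.

Finally, fix $x\in X$. It lies in the closed linear span of a countable subset of $A$, so $Q_\alpha x\ne0$ for only countably many $\alpha$. For each such $\alpha$, only countably many $b\in B_\alpha$ satisfy $b(Q_\alpha x)\ne0$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{small}, the space $X$ satisfies the assumptions of Proposition \ref{induction}. Let $B\subseteq X^*$ be the resulting set, and regard the unit ball $B_X$ as a subset of $X^{**}$. Then $\langle B,B_X\rangle$ is an $\aleph_1$-system with constant $1$ in $X^*$.
\end{proof}

In Theorem \ref{B} it is not enough to assume that $X$ has a projectional skeleton. Indeed, the standard projectional skeleton of $C[0,\omega_2]$ consists of compositions with non-decreasing retractions of $[0,\omega_2]$, see \cite{Kal20}. These operators have norm one with respect to each norm $|\cdot|_k$. The class of spaces with a $1$-projectional skeleton is stable under $c_0$-sums \cite{Kub09}. So the space $X$ constructed in Theorem \ref{ex1} for $\kappa=\omega_2$ has a $1$-projectional skeleton.

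In both of our examples, the dual unit ball contains a weak$^*$ homeomorphic copy of an uncountable compact ordinal, and the dual space is far from every Plichko space. This suggests two questions.

\begin{question}
Let $X$ be an Asplund space whose dual unit ball is countably tight in the weak$^*$ topology. Is $X^*$ a Plichko space?
\end{question}

\begin{question}
Let $X$ be an Asplund space such that $X^*$ is isomorphic to a subspace of a Plichko space. Is $X^*$ a Plichko space?
\end{question}

\end{document}
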